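# One Wick square suffices: a short proof of local well-posedness for the Keller–Segel equation with additive conservative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martini and Mayorcas proved local well-posedness of paracontrolled solutions to the two-dimensional Keller–Segel equation driven by the divergence of a heterogeneous space-time white noise. We give a short proof of their full theorem. Probability is used only to construct one Gaussian field and its Wick square. The whole enhancement is a continuous function of these two objects, and no commutator estimate is needed. The noise coefficient may be any bounded function. A separate short argument shows that the counterterm, previously known to grow at most logarithmically, is bounded.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ consider

$$
(\partial_t-\Delta)\rho=\nabla\cdot(\rho\nabla\Phi_\rho)+\nabla\cdot(\sigma\xi),\qquad -\Delta\Phi_\rho=\rho-\bar\rho,\qquad \rho|_{t=0}=\rho_0 .
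$$

Here $\xi$ is an $\mathbb R^2$-valued space-time white noise, $\sigma(t,x)$ is deterministic, and a bar denotes the spatial mean.

**Previous results.** For $\sigma\in C_TH^2$, Martini and Mayorcas [MM, Theorem 1.2] construct an enhanced noise $(X,Y,Z,W)$ and a unique maximal paracontrolled solution. They prove that the renormalised approximations converge and that the counterterm is $O(\log\delta^{-1})$. Their sequel [MM2] builds on this theory.

The simplest route I know is a shortcut due to Gubinelli and Weber, sketched in [MM, Remark 1.4]. It writes $\rho\nabla\Phi_\rho$, up to a linear term, as the divergence of the Maxwell stress tensor. The method of Da Prato and Debussche [DD] then applies. The shortcut does not address the construction of $Y$ or the counterterm bound, which rest on the diagram computations of [MM]. Nor does it give $Z$, $W$ or the paracontrolled solution.

**What is new.** We use the same stress identity, and obtain two further simplifications from it.

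1. *It removes the diagram computations.* Let $V=\nabla\Phi_X$. The centred product $X\nabla\Phi_X$ is a derivative of the Wick square of $V$. In particular it has values at fixed times, contrary to the expectation in [MM, §2.2]. The logarithmic counterterm bound is just a bound on the variance of the regularised $V$.
2. *It holds for the resonant product,* because its proof uses only Leibniz's rule. Hence $Z$ and $W$ are deterministic continuous functions of $(X,Y)$, and the paracontrolled equation is a rearrangement of the Da Prato–Debussche equation.

| Step | [MM], with the shortcut where it applies | Here |
|---|---|---|
| $Y$ | explicit time integrals, with case distinctions | one lattice sum |
| Logarithmic bound | double convolution sums | a variance |
| Limit $\delta\to0$ | Sobolev interpolation for $\sigma$ | dominated convergence |
| $Z,W$ | ten diagrams, up to the third chaos | Leibniz's rule |
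| Paracontrolled solution | three commutator lemmas and a fixed point for triples | the identity (14) |

We take only definitions from [MM]. That paper already removes $\sigma$ from Wiener integrals by its sup norm, and exploits the symmetry of the Green's function inside diagrams. The passage from second moments to path regularity is standard; see [MWX].

## 2. The theorem

### Notation

Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks. Their symbols $\varrho_j\ge0$ sum to one, and $\varrho_j(m)=0$ for $|m|>2^j$. Put $\|f\|_a=\sup_j2^{ja}\|\Delta_jf\|_{L^\infty}$. The spaces $\mathcal C^a$ and $\mathcal B^a_{p,q}$ are the completions of $C^\infty$ in this norm and in the Besov norm. An exponent "$a-$" means "every exponent below $a$". Bony's decomposition is $fg=f\prec g+g\prec f+f\circ g$. Write

$$
P_t=e^{t\Delta},\qquad \mathcal If_t=\int_0^tP_{t-s}f_s\,ds,\qquad \mathcal J=\nabla\cdot\mathcal I,\qquad Gf=\nabla\Phi_f,
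$$

$$
B(f,g)=f\,Gg+g\,Gf,\qquad R(f,g)=f\circ Gg+g\circ Gf .
$$

We assume the conditions [MM, (3.1)], written with $\varepsilon=-\alpha-2$:

$$
\begin{gathered}
0<\varepsilon<\tfrac14,\qquad \tfrac2{1-\varepsilon}<p\le\infty,\qquad 1\le q\le\infty,\qquad -\tfrac12<\beta<-\varepsilon,\\
2\varepsilon<\beta'\le(\beta+1)\wedge(1-2\varepsilon),\qquad \varepsilon<\beta^\#<\beta'-\varepsilon,\qquad \tfrac{\beta^\#+\varepsilon}2<\kappa<\tfrac12,\\
\beta+\tfrac2p-1+\varepsilon<\beta_0\le\beta^\#,\qquad
\Big(\tfrac{(\beta-\beta_0)_+}2+\tfrac1p\Big)\vee\Big(\tfrac{\beta^\#-\beta_0}4+\tfrac1{2p}\Big)\le\eta<\tfrac{1-\varepsilon}2 .
\end{gathered}\tag{1}
$$

Fix $T>0$ and let $S\le T$. The space $C_{\gamma;S}\mathcal C^a$ consists of those $f$ for which $(1\wedge t)^\gamma f_t$ extends continuously to $[0,S]$ in $\mathcal C^a$, with the corresponding sup norm. Its subspace $\mathscr L^a_{\gamma;S}$ carries the additional seminorm

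$$
\sup_{0<s<t\le S}(1\wedge s)^\gamma\,\frac{\|f_t-f_s\|_{a-2\kappa}}{(t-s)^\kappa}.
$$

We omit $\gamma$ when it is zero, and write $\mathscr L^a=\mathscr L^a_{0;T}$. Constants may depend on $T$, so in estimates we replace $1\wedge t$ by $t$.

### The enhancement

Let $\varphi\in C_c^\infty(B(0,1))$ be real and even, with $\varphi(0)=1$. Let $\psi_\delta$ have Fourier coefficients $\varphi(\delta m)$. Define $\mathbb X^\delta=(X^\delta,Y^\delta,Z^\delta,W^\delta)$ and the counterterm $\ell^\delta$ by

$$
\begin{gathered}
X^\delta=\mathcal J[\sigma(\psi_\delta*\xi)],\qquad \ell^\delta=\mathbb E\,\mathcal J[X^\delta GX^\delta],\qquad Y^\delta=\mathcal J[X^\delta GX^\delta]-\ell^\delta,\\
Z^\delta=R(Y^\delta,X^\delta),\qquad W_k^\delta=R(\partial_k\mathcal IX^\delta,X^\delta),\quad k=1,2 .
\end{gathered}\tag{2}
$$

The enhancement space $\mathcal X$ of [MM] is the closure in $\mathscr L^{-1-\varepsilon}\times\mathscr L^{-2\varepsilon}\times\mathscr L^{-3\varepsilon}\times\mathscr L^{-2\varepsilon}$ of the tuples

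$$
\Theta(v,y)=\big(v,\ y,\ R(y,v),\ (R(\partial_k\mathcal Iv,v))_k\big)
$$

with $v\in\mathscr L^{-\varepsilon}$, $\mathcal J[vGv]-y\in\mathscr L^{1-2\varepsilon}$ and $v_0=y_0=0$.

### Paracontrolled solutions

We recall [MM, Definitions 3.4 and 3.10]. Given $(X,Y,Z,W)\in\mathcal X$ and $\rho$, set

$$
u=\rho-X,\qquad w=u-Y,\qquad w'=Gu,\qquad w^\#=w-\mathcal J[w'\prec X].
$$

Then $\rho$ is a *paracontrolled solution* on $[0,S]$ if

$$
w\in\mathscr L^\beta_{\eta;S},\qquad w'\in\mathscr L^{\beta'}_{\eta;S},\qquad w^\#\in\mathscr L^\beta_{\eta;S}\cap\mathscr L^{\beta^\#}_{2\eta;S},\tag{3}
$$

if $(w_t,w'_t,w^\#_t)\to(\rho_0,G\rho_0,\rho_0)$ as distributions when $t\to0$, and if $w^\#=P\rho_0+\mathcal J\Omega^\#$. Here

$$
\Omega^\#=uGu+u\prec GX+GX\prec u+X\prec Gu+Z+\Pi(X)+\sum_kw_k'W_k .\tag{4}
$$

To define $\Pi$, put $H_k=\partial_k\mathcal IX$ and $\mathscr C(f,g,h)=(f\prec g)\circ h-f(g\circ h)$. At each time $t>0$ and for smooth $g$, set

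$$
\begin{aligned}
\Pi(g)={}&\sum_k\big[\mathscr C(w'_k,H_k,Gg)+\mathscr C(w'_k,GH_k,g)\big]\\
&+\Big(w-\sum_kw'_k\prec H_k\Big)\circ Gg+\Big(Gw-\sum_kw'_k\prec GH_k\Big)\circ g .
\end{aligned}\tag{5}
$$

Then $\Pi(X)$ is the value at $X_t$ of the continuous extension of $\Pi$ to $\mathcal C^{-1-\varepsilon}$. In [MM] each summand is extended separately, using commutator estimates. We will extend the sum directly. The result is the same, because smooth functions are dense.

A solution on $[0,S)$ means a solution on every $[0,S']$ with $S'<S$.

### Statements

**Theorem 1.** Assume (1). Let $\rho_0\in\mathcal B^{\beta_0}_{p,q}$ and $\sigma\in L^\infty([0,T]\times\mathbb T^2)$.

**(i)** Almost surely $X^\delta\in C_T\mathcal C^{0-}$, the products in (2) are classical, and $\mathbb X^\delta\in\mathcal X$. For every $r<\infty$, $\mathbb X^\delta$ converges in $L^r(\mathbb P;\mathcal X)$ as $\delta\to0$. The limit $\mathbb X=(X,Y,Z,W)$ does not depend on $\varphi$, and $X=\mathcal J[\sigma\xi]$.

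**(ii)** There are a random variable $T_{\max}\in(0,T]$ and a unique paracontrolled solution $\rho$ on $[0,T_{\max})$ with enhancement $\mathbb X$. Almost surely, either $T_{\max}=T$ and $\rho$ extends to a solution on $[0,T]$, or $\|\rho_t\|_{-1-\varepsilon}\to\infty$ as $t\uparrow T_{\max}$.

**(iii)** The same holds for $\mathbb X^\delta$. The corresponding solution $\rho^\delta$ is the unique maximal solution, in the spaces $C_{\eta;S}\mathcal C^\beta$, of

$$
\rho^\delta=P\rho_0+\mathcal J[\rho^\delta G\rho^\delta]-\ell^\delta+X^\delta .\tag{6}
$$

For $L\in\mathbb N$ let

$$
T_L=T\wedge L\wedge\inf\big\{t:(1\wedge t)^\eta\big(\|\rho_t\|_{-1-\varepsilon}\vee\|\rho^\delta_t\|_{-1-\varepsilon}\big)>L\big\},
$$

and let $d_L^\delta$ be the norm of $\rho-\rho^\delta$ in $C_{\eta;T_L}\mathcal C^{-1-\varepsilon}$. Then, as $\delta\to0$,

$$
\sum_{L\ge1}\frac{2^{-L}}L\,\frac{d^\delta_L}{1+d^\delta_L}\longrightarrow0\quad\text{in probability.}
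$$

**(iv)** We have $\|\ell^\delta\|_{\mathscr L^{-2\varepsilon}}\lesssim(1\vee\log\delta^{-1})\|\sigma\|_{L^\infty}^2$. If $\sigma$ is constant, then $\ell^\delta=0$.

Since $H^2(\mathbb T^2)\subset L^\infty$, this contains [MM, Theorem 1.2]. The following improvement is not needed for Theorem 1.

**Theorem 2.** $\sup_{\delta>0}\|\ell^\delta\|_{\mathscr L^{-2\varepsilon}}\lesssim\|\sigma\|^2_{L^\infty}$.

### Standard facts used

**(F1)** [BCD, Chapter 2; GIP]. The maps $\nabla:\mathcal C^a\to\mathcal C^{a-1}$, $G:\mathcal C^a\to\mathcal C^{a+1}$ and $\mathcal B^a_{p,q}\hookrightarrow\mathcal C^{a-2/p}$ are bounded. Bernstein's inequality gives $\|\Delta_jf\|_{L^\infty}^r\lesssim4^j\|\Delta_jf\|_{L^r}^r$. Moreover,

$$
\|f\prec g\|_{b+(a\wedge0)}\lesssim\|f\|_a\|g\|_b\quad(a\ne0),\qquad
\|f\circ g\|_{a+b}+\|fg\|_{a\wedge b}\lesssim\|f\|_a\|g\|_b\quad(a+b>0).
$$

**(F2)** [BCD, Chapter 2; GIP]. For $0<t\le T$,

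$$
\|P_tf\|_{a+2c}\lesssim t^{-c}\|f\|_a\quad(c\ge0),\qquad \|(P_t-1)f\|_{a-2c}\lesssim t^c\|f\|_a\quad(0\le c\le1).
$$

**(F3)** [Nu, Chapter 1]. The Wiener–Itô integrals satisfy $\mathbb E|I_k(f)|^2\le k!\|f\|^2$ and $I_1(f)I_1(g)-\mathbb E[I_1(f)I_1(g)]=I_2(f\otimes g)$. On a fixed chaos all $L^r(\mathbb P)$ norms, $2\le r<\infty$, are equivalent.

**(F4)** [FV, Appendix A]. Let $F$ be a continuous Banach-valued path on $[0,T]$ with $F_0=0$, and let $0<\tau<1-1/r$. Then

$$
\|F\|_{C^\tau}^r\lesssim\iint\frac{\|F_t-F_s\|^r}{|t-s|^{2+\tau r}}\,ds\,dt .
$$

## 3. Two deterministic estimates

For a matrix field $M$, put $(DM)_j=\partial_j\operatorname{tr}M-\sum_i\partial_i(M_{ij}+M_{ji})$.

**Lemma 3.** Let $\star$ be either the ordinary product or $\circ$. For smooth $f,g$,

$$
f\star Gg+g\star Gf=D(Gf\star Gg)+\bar f\star Gg+\bar g\star Gf,\tag{7}
$$

where $(U\star V)_{ij}=U_i\star V_j$. Consequently, for $a+b>-2$, the maps $B$ and $R$ extend to bounded bilinear maps

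$$
B:\mathcal C^a\times\mathcal C^b\to\mathcal C^{a\wedge b},\qquad R:\mathcal C^a\times\mathcal C^b\to\mathcal C^{a+b+1}.
$$

If $a+b>-2+2\kappa$, then $R:\mathscr L^a\times\mathscr L^b\to\mathscr L^{a+b+1}$ is bounded.

*Proof.* Let $U=Gf$ and $V=Gg$. Then $f-\bar f=-\nabla\cdot U$ and $\partial_iU_j=\partial_jU_i$, and likewise for $g$ and $V$. Both products are commutative and obey Leibniz's rule. Summing over $i$,

$$
\begin{aligned}
(f-\bar f)\star V_j+(g-\bar g)\star U_j
&=-\partial_i(U_i\star V_j+V_i\star U_j)+U_i\star\partial_iV_j+V_i\star\partial_iU_j\\
&=-\partial_i(U_i\star V_j+V_i\star U_j)+\partial_j(U_i\star V_i).
\end{aligned}
$$

This is (7). The bounds follow from (F1), because the regularities of $U$ and $V$ add up to $a+b+2>0$. For $R$, note that the resonant product with a constant involves only finitely many frequencies.

For the last claim, write $R(f_t,g_t)-R(f_s,g_s)=R(f_t-f_s,g_t)+R(f_s,g_t-g_s)$. ∎

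When $a+b>-1$, the products in $B$ and $R$ are classical by (F1). By density, they then agree with these extensions.

Next comes the usual weighted Schauder estimate.

**Lemma 4.** (a) For $\gamma\ge0$, the map $P:\mathcal C^{b-2\gamma}\to\mathscr L^b_{\gamma;S}$ is bounded.

(b) Let $0\le\gamma\le\gamma'<1$ and $\mu\ge\frac12$, with $\mu+\gamma'-\gamma<1$. Then $\mathcal I:C_{\gamma';S}\mathcal C^{b-2\mu}\to\mathscr L^b_{\gamma;S}$ is bounded.

*Proof.* Part (a) follows from (F2), with continuity in time by density of smooth functions.

For (b), let $f$ have norm one. By (F2), $\|\mathcal If_t\|_b\lesssim t^{1-\mu-\gamma'}=o(t^{-\gamma})$ as $t\to0$. For $s<t$,

$$
\mathcal If_t-\mathcal If_s=(P_{t-s}-1)\mathcal If_s+\int_s^tP_{t-r}f_r\,dr .
$$

In $\mathcal C^{b-2\kappa}$, the first term is $O(s^{-\gamma}(t-s)^\kappa)$. So is the second, since its norm is at most a constant times

$$
s^{-\gamma}\int_s^t(t-r)^{\kappa-\mu}(r-s)^{\gamma-\gamma'}dr .
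$$

The same bounds hold with $b$ and $\mu$ slightly increased. Continuity in $\mathcal C^b$ follows by interpolation. ∎

## 4. The noise

**Lemma 5.** Let $F$ be a distribution-valued process in the first or second chaos, with $F_0=0$. Suppose that, for some $\tau\in(0,\frac12)$,

$$
v_j(s,t,x):=\mathbb E|\Delta_j(F_t-F_s)(x)|^2\le M|t-s|^{2\tau}4^{-ja}.
$$

Then $F$ has a version in $L^r(\mathbb P;C_T^{\tau'}\mathcal C^{a'})$ for all $0<\tau'<\tau$, $a'<a$ and $r<\infty$. A sequence of such processes with a common $M$, and with $v_j\to0$ pointwise, tends to zero in this space.

*Proof.* Each $\Delta_jF$ is finite-dimensional and has a continuous version by Kolmogorov's criterion. For large $r$, Bernstein's inequality, (F4) and (F3) give

$$
\mathbb E\sum_j2^{ja'r}\|\Delta_jF\|^r_{C_T^{\tau'}L^\infty}\lesssim\sum_j2^{j(a'r+2)}\iiint\frac{v_j(s,t,x)^{r/2}}{|t-s|^{2+\tau'r}}\,dx\,ds\,dt .
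$$

The right side is finite once $(a-a')r>2$ and $(\tau-\tau')r>1$. The second claim follows by dominated convergence. ∎

Put $X^0=X=\mathcal J[\sigma\xi]$, and $V^\delta=GX^\delta$ for $\delta\ge0$. The next proposition contains all the remaining stochastic estimates for Theorem 1.

**Proposition 6.** Let $r<\infty$.

(a) For $\delta>0$, we have $V^\delta\in L^r(\mathbb P;C_T\mathcal C^{1-})$ and

$$
\sup_{t,x}\mathbb E|V^\delta_t(x)|^2\lesssim(1\vee\log\delta^{-1})\|\sigma\|^2_{L^\infty}.
$$

(b) Put $C^\delta=\mathbb E[V^\delta\otimes V^\delta]$ and $Q^\delta=V^\delta\otimes V^\delta-C^\delta$. As $\delta\to0$, $(V^\delta,Q^\delta)$ converges in $L^r(\mathbb P;\mathscr L^{0-})$ to a pair $(V^0,Q)$ independent of $\varphi$.

*Proof.* On $\mathfrak H=L^2([0,T]\times\mathbb T^2;\mathbb C^2)$ define $A_\delta f=\psi_\delta*(\sigma f)$ and $A_0f=\sigma f$. By Parseval's identity, $\|A_\delta\|\lesssim\|\sigma\|_{L^\infty}$ and $A_\delta\to A_0$ strongly. Hence also $A_\delta^{\otimes2}\to A_0^{\otimes2}$ strongly.

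*Step 1: the kernels.* For $m\in\mathbb Z^2\setminus\{0\}$, let $a_m(t,x)\in\mathfrak H$ be the function

$$
(s,y)\longmapsto-\mathbf 1_{s<t}\,\frac{m_i\,m}{|m|^2}\,e^{-4\pi^2|m|^2(t-s)}e^{2\pi\mathrm i\,m\cdot(x-y)} .
$$

The index $i$ selects a component of $V^\delta$, and we suppress it. Kernels with different $m$ are orthogonal, whatever their time arguments. Integrating the exponentials gives

$$
\|a_m(t,x)-a_m(s,x)\|^2\le|m|^{-2}\wedge|t-s|,\qquad a_m(0,x)=0 .\tag{8}
$$

Set

$$
f_j^1=\sum_m\varrho_j(m)a_m,\qquad f_j^2=\sum_{m,n}\varrho_j(m+n)\,a_m\otimes a_n .
$$

By the definition of $X^\delta$, we have $\Delta_jV^\delta_t(x)=I_1(A_\delta f_j^1(t,x))$. We claim that, for $k=1,2$ and $0<\tau<\frac12$,

$$
\|f_j^k(t,x)-f_j^k(s,x)\|^2\lesssim(j+2)\,|t-s|^{2\tau}\,2^{4\tau j}.\tag{9}
$$

The right side of the inequality in (8) is at most $|t-s|^{2\tau}|m|^{4\tau-2}$. By orthogonality, this gives (9) for $k=1$. For $k=2$, it reduces (9) to

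$$
\sum_{|m+n|\le N}|m|^{4\tau-2}|n|^{-2}\lesssim(j+2)N^{4\tau},\qquad N=2^j .
$$

The terms with $|n|\le2N$ have $|m|\le3N$, and contribute $O((j+2)N^{4\tau})$. The others have $|m|\ge|n|/2$, and contribute at most a constant times $N^2\sum_{|n|>2N}|n|^{4\tau-4}\lesssim N^{4\tau}$. This proves (9).

*Step 2: proof of (a).* At time $s<t$, the function $f^1_j(t,x)$ is the kernel of $\Delta_jG\,\nabla\cdot P_{t-s}$. Its $L^1$ norm in space is comparable to the norm of this operator on $L^\infty$. By (F1) and (F2), that norm is $O(1\wedge(4^j(t-s))^{-1})$.

Let $\Lambda=1\vee\delta^{-1}$, so that $\|\psi_\delta\|_{L^2}\lesssim\Lambda$. Young's inequality and integration in $s$ give

$$
\mathbb E|\Delta_jV_t^\delta(x)|^2\lesssim\|\sigma\|_{L^\infty}^2\Lambda^24^{-j}.\tag{10}
$$

Take a geometric mean of (10) and the increment bound from (9), with small weight on the latter. Lemma 5 then gives $V^\delta\in L^r(\mathbb P;C_T\mathcal C^{1-})$.

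Choose $J$ with $\Lambda\le2^J<2\Lambda$. Use (8) for the sum of the blocks $j\le J$, and (10) for the other blocks. This yields

$$
\|V_t^\delta(x)\|_{L^2(\mathbb P)}\lesssim\|\sigma\|_{L^\infty}\Big[\Big(\sum_{0<|m|\le2^J}|m|^{-2}\Big)^{1/2}+\sum_{j>J}\Lambda2^{-j}\Big]\lesssim\|\sigma\|_{L^\infty}\sqrt{J+1}.
$$

*Step 3: proof of (b).* For $\delta>0$,

$$
\Delta_jQ_t^\delta(x)=I_2\big(A_\delta^{\otimes2}f_j^2(t,x)\big).
$$

To see this, apply the product formula in (F3) to $\sum_{l\le n}\Delta_lV^\delta$ and let $n\to\infty$. The left side converges by (a), and the right side by the convergence of the lattice sum in Step 1.

By (9), the processes $V^\delta$ and $Q^\delta$ satisfy the hypothesis of Lemma 5 uniformly in $\delta$, for every $\tau\in(0,\frac12)$ and $a<-2\tau$. By strong convergence, the functions $v_j$ of $V^\delta-V^0$ and of $Q^\delta-Q^{\delta'}$ tend to zero pointwise as $\delta,\delta'\to0$.

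Taking $\tau$ slightly above $\kappa$ gives convergence in $C_T^\kappa\mathcal C^{-2\kappa-}$. Taking $\tau$ small gives convergence in $C_T\mathcal C^{0-}$. The limit $Q$ has blocks $I_2(A_0^{\otimes2}f_j^2)$, which do not involve $\varphi$. ∎

**Proof of Theorem 1(i) and (iv).** Since $X^\delta$ has mean zero, $X^\delta=-\nabla\cdot V^\delta$. For $\delta>0$ this lies in $C_T\mathcal C^{0-}$, and (7) gives $X^\delta GX^\delta=\frac12D(V^\delta\otimes V^\delta)$. Therefore

$$
Y^\delta=\tfrac12\mathcal JDQ^\delta,\qquad \ell^\delta=\tfrac12\mathcal JDC^\delta.\tag{11}
$$

By Lemma 4, $\mathcal JD$ maps $C_T\mathcal C^{-c}$ boundedly to $\mathscr L^{-2c}$ for $0<c\le1$. Proposition 6(a) thus gives the bound in (iv). If $\sigma$ is constant, the law of $V^\delta$ is invariant under spatial translations. Then $C^\delta$ is constant in $x$, and $\ell^\delta=0$.

By Proposition 6(b), $(X^\delta,Y^\delta)$ converges to $(X,Y)$, with $Y=\frac12\mathcal JDQ$, in $L^r(\mathbb P;\mathscr L^{-1-}\times\mathscr L^{0-})$. By Lemma 4, $\partial_k\mathcal I$ maps $\mathscr L^{-1-}$ continuously to $\mathscr L^{0-}$. By Lemma 3 and $\kappa<\frac12$, the bilinear map $R$ sends $\mathscr L^{0-}\times\mathscr L^{-1-}$ continuously to $\mathscr L^{0-}$. Hölder's inequality now gives

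$$
\mathbb X^\delta=\Theta(X^\delta,Y^\delta)\longrightarrow\Theta(X,Y)=:\mathbb X\quad\text{in every }L^r(\mathbb P).
$$

Finally, $\mathbb X=\lim_n\Theta(P_{1/n}X,P_{1/n}Y)$ belongs to $\mathcal X$, and the same argument applies to $\mathbb X^\delta$. ∎

## 5. The fixed point

Fix $\gamma\in[0,\frac12)$, and put $E_S=C_{\gamma;S}\mathcal C^\beta$ and $F_S=C_S\mathcal C^{-1-\varepsilon}$. For arbitrary $(h,X)\in E_S\times F_S$, consider

$$
u=h+\mathcal JB\big(u,\ X+\tfrac12u\big).\tag{12}
$$

**Lemma 7.** (a) Equation (12) has at most one solution in $E_S$.

(b) For every $M$ there is $S_*>0$ such that a solution exists whenever $S\le S_*$ and $\|h\|_{E_S},\|X\|_{F_S}\le M$.

(c) For each $S\le T$, the set of $(h,X)$ admitting a solution is open. On this set the solution depends continuously on $(h,X)$.

*Proof.* Let $\theta=-(\beta+\varepsilon)/2\in(0,\frac14)$. By Lemma 3, $B$ maps $\mathcal C^\beta\times\mathcal C^{-1-\varepsilon}$ to $\mathcal C^{-1-\varepsilon}$, and $\mathcal C^\beta\times\mathcal C^\beta$ to $\mathcal C^\beta$. For $v,g\in E_S$, Lemma 4 therefore gives $\mathcal JB(v,X+g)\in E_S$. By (F2),

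$$
\|\mathcal JB(v,X+g)_t\|_\beta\lesssim\int_0^t\Big[(t-s)^{\theta-1}\|X_s\|_{-1-\varepsilon}+(t-s)^{-1/2}\|g_s\|_\beta\Big]\|v_s\|_\beta\,ds .
$$

Use the equivalent norms $|v|_\lambda=\sup_te^{-\lambda t}t^\gamma\|v_t\|_\beta$, and fix $0<\nu<\theta\wedge(\frac12-\gamma)$. Since $e^{-\lambda(t-s)}\le\lambda^{-\nu}(t-s)^{-\nu}$, two Beta integrals give, uniformly in $S\le T$ and $\lambda>0$,

$$
|\mathcal JB(v,X+g)|_\lambda\lesssim\lambda^{-\nu}\big(\|X\|_{F_S}+\|g\|_{E_S}\big)|v|_\lambda .\tag{13}
$$

Let $\Gamma(u)$ be the right side of (12). By the symmetry of $B$,

$$
\Gamma(u)-\Gamma(\tilde u)=\mathcal JB\big(u-\tilde u,\ X+\tfrac12(u+\tilde u)\big).
$$

Taking $\lambda$ large in (13) proves (a).

Taking $\lambda=1/S$ shows that $\Gamma$ has Lipschitz constant $O(MS^\nu)$ on the ball of radius $2M$ in $E_S$. Since $\Gamma(0)=h$, it is a contraction of that ball for small $S$. This proves (b).

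The map $(u,h,X)\mapsto u-\Gamma(u)$ is a continuous polynomial. Its derivative in $u$ is $v\mapsto v-\mathcal JB(v,X+u)$, which is invertible by (13) with $\lambda$ large. The implicit function theorem proves (c). ∎

**Corollary 8.** Let $X\in F_T$ and $Y\in C_T\mathcal C^\beta$. Take $\gamma=\eta$ and $h=P\rho_0+Y$. Then (12) has a unique maximal solution $u$, with lifetime $T_{\max}\in(0,T]$. Either $u$ is a solution on $[0,T]$, or $\|u_t\|_{-1-\varepsilon}\to\infty$ as $t\uparrow T_{\max}$. The lifetime is lower semicontinuous in $(X,Y)$.

*Proof.* By (1), $\rho_0\in\mathcal C^{\beta_0-2/p}\subset\mathcal C^{\beta-2\eta}$, so $h\in E_T$. Let $T_{\max}$ be the supremum of those $S\le T$ for which a solution exists on $[0,S]$. Lemma 7 gives positivity, uniqueness and lower semicontinuity.

Suppose that $\|u_{t_n}\|_{-1-\varepsilon}$ stays bounded along some sequence $t_n\uparrow T_{\max}$. By the semigroup property, $u_{t_n+\cdot}$ solves (12) with $X_{t_n+\cdot}$ in place of $X$, and with

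$$
h_n=P(u_{t_n}-Y_{t_n})+Y_{t_n+\cdot}
$$

in place of $h$. Now use the weight $\gamma=(1+\beta+\varepsilon)/2<\frac12$. By Lemma 4(a), the $h_n$ are bounded in the corresponding norm.

Lemma 7(b) gives a solution of the shifted equation for time $S_*\wedge(T-t_n)$, with $S_*$ independent of $n$. By Lemma 7(a), it agrees with $u_{t_n+\cdot}$ where both are defined. Thus $u$ extends to $[0,(t_n+S_*)\wedge T]$. For large $n$, this forces $u$ to be a solution on $[0,T]$. ∎

## 6. The solution is the paracontrolled solution

**Proposition 9.** Let $(X,Y,Z,W)=\Theta(X,Y)$, where $X\in\mathscr L^{-1-}$ and $Y\in\mathscr L^{0-}$ vanish at time zero. Then $\rho$ is a paracontrolled solution on $[0,S]$ if and only if $u=\rho-X$ lies in $C_{\eta;S}\mathcal C^\beta$ and solves (12) with $h=P\rho_0+Y$.

*Proof.* Either condition implies $u\in C_{\eta;S}\mathcal C^\beta$, so we assume this.

*The equations agree.* For smooth $g$, the paraproducts in (5) cancel, leaving

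$$
\Pi(g)=R(w,g)-\sum_kw_k'\,R(H_k,g).\tag{14}
$$

By Lemma 3, the right side is continuous in $g\in\mathcal C^{-1-\varepsilon}$. Here the last product is classical, since $R(H_k,g)\in\mathcal C^{-2\varepsilon}$, $w'\in\mathcal C^{\beta+1}$ and $\beta+1>2\varepsilon$. Setting $g=X$ gives

$$
Z+\Pi(X)+\sum_kw'_kW_k=R(Y,X)+R(w,X)=R(u,X).
$$

Hence (4) reads

$$
\Omega^\#=uGu+u\prec GX+GX\prec u+X\prec Gu+R(u,X).\tag{15}
$$

Bony's decomposition of $B(u,X)$, extended by density, now gives

$$
\Omega^\#+w'\prec X=B\big(u,X+\tfrac12u\big).
$$

So the equation $w^\#=P\rho_0+\mathcal J\Omega^\#$ is exactly (12).

*A solution of (12) has the regularity (3).* By (15), (F1) and Lemma 3,

$$
\Omega^\#\in C_{2\eta;S}\mathcal C^{\beta-\varepsilon},\qquad w'\prec X\in C_{\eta;S}\mathcal C^{-1-\varepsilon}.
$$

Lemma 4 and (1) give the following.

- $P\rho_0\in\mathscr L^\beta_{\eta;S}\cap\mathscr L^{\beta^\#}_{2\eta;S}$, since $\beta_0-\frac2p\ge(\beta-2\eta)\vee(\beta^\#-4\eta)$.
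- $\mathcal J\Omega^\#\in\mathscr L^\beta_{\eta;S}$, since $\frac{1+\varepsilon}2+\eta<1$.
- $\mathcal J\Omega^\#\in\mathscr L^{\beta^\#}_{2\eta;S}$, since $\beta^\#<\beta+1-\varepsilon$.
- $\mathcal J[w'\prec X]\in\mathscr L^\beta_{\eta;S}$, since $\beta<-\varepsilon$.

This proves (3) for $w^\#$ and $w$. It follows that $w'=G(w+Y)\in\mathscr L^{\beta+1}_{\eta;S}\subset\mathscr L^{\beta'}_{\eta;S}$.

Both $\mathcal J$-terms tend to zero as distributions when $t\to0$, because their integrands are integrable in time. This gives the initial conditions. ∎

**Proof of Theorem 1(ii) and (iii).** Part (ii) follows from Corollary 8 and Proposition 9, with $\rho=X+u$. Measurability follows from the lower semicontinuity of $T_{\max}$ and from Lemma 7(c).

The same argument applies to $\mathbb X^\delta$. Since $X^\delta\in C_T\mathcal C^\beta$, the following expansion of $\rho^\delta=X^\delta+u^\delta$ involves only classical products:

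$$
\rho^\delta G\rho^\delta=X^\delta GX^\delta+B\big(u^\delta,X^\delta+\tfrac12u^\delta\big).
$$

It shows that (6) is equivalent to (12) with data $(P\rho_0+Y^\delta,X^\delta)$.

It remains to prove convergence. Every sequence $\delta\to0$ has a subsequence along which $(X^\delta,Y^\delta)\to(X,Y)$ almost surely in $F_T\times C_T\mathcal C^\beta$. Fix such a sample point, and fix $L$.

If $\rho$ is a solution on $[0,T]$, let $S=T$. Otherwise choose $S<T_{\max}$ with $(1\wedge S)^\eta\|\rho_S\|_{-1-\varepsilon}>L$. In both cases $T_L\le S$ for every $\delta$. By Lemma 7(c), $u^\delta$ eventually exists on $[0,S]$ and converges to $u$ in $C_{\eta;S}\mathcal C^\beta$. Hence $d_L^\delta\to0$.

By dominated convergence, the series in (iii) tends to zero almost surely along the subsequence. Therefore it tends to zero in probability. This completes the proof of Theorem 1. ∎

## 7. The counterterm is bounded

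We prove Theorem 2. In two dimensions $D(c\,\mathrm{Id})=0$ for every function $c$. Thus $DM=DM^\circ$, where $M^\circ$ is the trace-free part of $M$. The role of the trace-free part is familiar from two-dimensional fluid equations [De]. By (11), it suffices to prove

$$
\sup_{\delta,t}\|(C_t^\delta)^\circ\|_{-\varepsilon}\lesssim\|\sigma\|^2_{L^\infty}.
$$

By scaling, assume $\|\sigma\|_{L^\infty}=1$.

Let $p_s$ be the heat kernel on $\mathbb T^2$, and let $|z|$ denote the distance to $0$. The matrix kernel of $G\,\nabla\cdot P_r$ is

$$
K_r(z)=-\sum_{m\ne0}\frac{m\otimes m}{|m|^2}e^{-4\pi^2|m|^2r}e^{2\pi\mathrm i\,m\cdot z}=\int_r^\infty\nabla^2p_s(z)\,ds .
$$

The Gaussian bound $|\nabla^2p_s(z)|\lesssim(s+|z|^2)^{-2}$ gives $|K_r(z)|\lesssim(r+|z|^2)^{-1}$. The Fourier series gives $|\nabla K_r|\lesssim r^{-3/2}$. Invariance of $\mathbb Z^2$ under a quarter turn gives $K_r^\circ(0)=0$. Hence

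$$
|K_r^\circ(y)|\lesssim|y|^{-2}\wedge|y|r^{-3/2},\qquad\text{so}\qquad\sup_y\int_0^\infty|K_r^\circ(y)|\,dr\lesssim1.\tag{16}
$$

Put $\Psi=\psi_\delta*\psi_\delta$. By Poisson summation, $\|\Psi\|_{L^1}\lesssim1$ uniformly in $\delta$. With $\Sigma_{s,y}(x)=\sigma_s(x)\sigma_s(x-y)$, Itô's isometry gives

$$
C_t^\delta(x)=\int\Psi(y)\int_0^t\!\int K_r(z)K_r(z+y)\,\Sigma_{t-r,y}(x-z)\,dz\,dr\,dy .
$$

This integral converges absolutely, since $\Psi$ is bounded and $\|K_r\|_{L^1}\lesssim\log(2+1/r)$. Split

$$
\Sigma(x-z)=\Sigma(x)+[\Sigma(x-z)-\Sigma(x)].
$$

For the first part, $\int K_r(z)K_r(z+y)\,dz=-K_{2r}(y)$. By (16), its contribution to $(C^\delta_t)^\circ$ is bounded in $L^\infty$, uniformly in $\delta$ and $t$.

For the second part, the $j$-th block of $\Sigma(\cdot-z)-\Sigma$ is $O(1\wedge2^j|z|)$. Thus $\|\Sigma(\cdot-z)-\Sigma\|_{-\varepsilon}\lesssim|z|^\varepsilon$. By Cauchy–Schwarz in $z$, the contribution of this part to $\|C^\delta_t\|_{-\varepsilon}$ is at most a constant times

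$$
\int_0^T\big\||z|^\varepsilon K_r\big\|_{L^2}\|K_r\|_{L^2}\,dr\lesssim\int_0^Tr^{\varepsilon/2-1}dr<\infty .
$$

This proves Theorem 2. ∎
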